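\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\G}{\mathcal{G}_{2}(S)}
\newcommand{\ch}{{\rm ch}}


\begin{document}

\title{Geometric Biplane Graphs: 5-Connectivity from Two Wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geometric graph is biplane if it is the union of two plane graphs. Garc\'ia et al.\ proved that a point set in general position admits a 5-connected biplane graph if 14 of its points are in convex position. We give a short, self-contained proof that needs no convexity assumption: every set of at least 14 points in general position admits such a graph, and the number 14 is best possible. The construction halves the set by a line, draws a wheel on each half, and joins the two wheels by an alternating path.
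\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane in \emph{general position}, meaning that no line contains three of them, and let $\ch(S)$ be its convex hull. A \emph{geometric graph} on $S$ has the points as vertices and straight segments as edges. Two segments \emph{cross} if they meet in a point interior to both, and a geometric graph without crossings is \emph{plane}. We write $\G$ for the family of \emph{biplane} graphs on $S$, the unions of two plane graphs. We call the two layers red and blue; an edge may belong to both.

Garc\'ia, Hurtado, Korman, Matos, Saumell, Silveira, Tejel, and T\'oth studied this family in~\cite{I,II}. Their main result on the connectivity attainable on a given point set~\cite[Theorem~2]{II} states that $\G$ contains a 5-connected graph whenever $S$ has 14 points in convex position. With a bound for the Erd\H{o}s--Szekeres problem, they deduce the same conclusion for all sets of at least $1352079$ points. They also announce that this threshold can be lowered to 137, and possibly to 27, by arguments that build on their theorem. We know of no published improvement and no other proof; the recent paper~\cite{A+25} quotes the result for sufficiently large sets.

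The proof in~\cite{II} is incremental. It draws a 5-connected planar graph on a largest convex subset and inserts the other points in three phases. The insertions rely on the structure of maximal biplane graphs~\cite{I}, on case analyses of edge flips and of visibility, and on Hall's theorem. We replace all of this by a direct construction, which uses no result of~\cite{I,II} and proves a stronger statement.

Three of our ingredients are known, and we include their short proofs. The alternating path of Lemma~\ref{lem:path} is that of Abellanas et al.~\cite{AGHNR99}, with one extra edge at its end; Hershberger and Suri~\cite{HS92} used the same peeling of hull edges for matchings. Lemma~\ref{lem:halve} is a standard rotation argument for halving lines (see~\cite{L71}). The vertex split in Section~\ref{ssec:convex} is of the kind used by Barnette~\cite{Bar74} and Butler~\cite{But74} to generate 5-connected triangulations.

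\smallskip\noindent{\bf Organization.}
Section~\ref{sec:draw} states and proves the theorem. Section~\ref{ssec:gen} contains the construction, and Section~\ref{ssec:convex} adapts it to an odd number of points in convex position. Section~\ref{sec:conclusion} lists some remaining questions. The results of~\cite{II} on augmenting a given plane graph are independent of this theorem and are not treated here.

\section{Drawing a 5-Connected Biplane Graph}\label{sec:draw}

\begin{theorem}\label{theo:main}
Let $S$ be a set of $n\geq 12$ points in general position. Then $\G$ contains a 5-connected graph, unless $n=13$ and $S$ is in convex position.
\end{theorem}

\begin{corollary}\label{cor:main}
Every set of at least 14 points in general position admits a 5-connected biplane graph.
\end{corollary}

The corollary contains Theorem~2 and Corollary~1 of~\cite{II}. Neither of its constants can be improved: by~\cite[Theorem~1]{II}, 13 points in convex position admit no 5-connected biplane graph, and no set in convex position admits a 6-connected one.

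\paragraph{Outline.}
We halve $S$ by a line through a hull vertex and draw a blue wheel on each half. If a half is in convex position, one edge of its wheel has to be red, and we place that edge where no other red edge can cross it. A red path then zigzags between the two rims. It gives all rim vertices, with at most three exceptions, two neighbors in the opposite wheel. A few blue edges between the halves take care of the exceptions. Figure~\ref{pic:example} shows an example.

\subsection{Point Sets in General Position}\label{ssec:gen}

\paragraph{Preliminaries.}
A \emph{wheel} consists of a cycle, the \emph{rim}, and one more vertex, the \emph{hub}, joined to each rim vertex by a \emph{spoke}. Every wheel is 3-connected.

\begin{lemma}\label{lem:conn}
Let $G$ be a graph spanned by two vertex-disjoint wheels, each with at least five rim vertices. Suppose that every rim vertex has at least two neighbors in the other wheel, and that five pairwise disjoint edges join the two wheels. Then $G$ is 5-connected.
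\end{lemma}
\begin{proof}
Delete at most four vertices. If each wheel loses at most two, then both stay connected, and one of the five edges still joins them. Otherwise one wheel loses at most one vertex. It stays connected and contains a neighbor of every surviving rim vertex of the second wheel. The hub of the second wheel, if it survives, is adjacent to a surviving rim vertex.
\end{proof}

\paragraph{Drawing a wheel.}
We say that $Y\subset S$ is a \emph{cap} if $|Y|=3$ and some line strictly separates $Y$ from $S\setminus Y$.

\begin{lemma}\label{lem:wheel}
Let $V\subset S$, with $|V|\geq 4$, contain a cap $Y$. There is a geometric wheel with vertex set $V$ for which one of the following holds.
\begin{itemize}\itemsep -1pt
\item[{\rm (i)}] The hub is in the interior of $\ch(V)$, and the wheel is plane.
\item[{\rm (ii)}] $V$ is in convex position, $Y$ consists of three consecutive vertices of $\ch(V)$, and the hub is the middle one. The other two are joined by a rim edge, called the \emph{lid}, whose removal makes the wheel plane. Every segment between points of $S$ that crosses the lid ends at the hub.
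\end{itemize}
\end{lemma}
\begin{proof}
If $V$ has a point in the interior of $\ch(V)$, take it as the hub, and let the rim visit the other points in radial order around it. This gives~(i).

Otherwise the points of $Y$ are consecutive on $\ch(V)$, since a line cuts them off. Take the middle one, $h$, as the hub, and the boundary of $\ch(V\setminus\{h\})$ as the rim. Without the lid, this wheel is a triangulation of the polygon $\ch(V)$. A segment with both endpoints outside $Y$ is separated from the lid by a line, and a segment that shares an endpoint with the lid does not cross it. This gives~(ii).
\end{proof}

\paragraph{Drawing the path.}
Let $p$ be a vertex of $\ch(S)$, and let $\ell$ be a line through $p$ and no other point of $S$. Choose coordinates so that $\ell$ is vertical and $p$ is the lowest point of $\ell\cap\ch(S)$. If $X\subset S\setminus\{p\}$ has points on both sides of $\ell$, then $\ell$ leaves the polygon $\ch(X\cup\{p\})$ upwards through the interior of an edge. We call it the \emph{top edge} of $X$.

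\begin{lemma}\label{lem:path}
Let $v$ be an endpoint of the top edge of $X$, and suppose that the side of $\ell$ containing $v$ contains exactly $\lceil |X|/2\rceil$ points of $X$. Then there is a plane path that starts at $v$, visits all of $X$ while changing sides at every step, and then goes to $p$. Its first edge crosses no segment between points of $X\setminus\{v\}$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the case $|X|=2$ being trivial. For $|X|\geq 3$, the set $X'=X\setminus\{v\}$ has points on both sides of $\ell$. Let $\lambda$ be the line through its top edge, so that $X'\cup\{p\}$ lies on or below $\lambda$. The top edge of $X$ meets $\ell$ on or above $\lambda$ and has one endpoint in $X'$. Hence its other endpoint $v$ is not below $\lambda$, and by general position it is strictly above.

Let $v'$ be the endpoint of the top edge of $X'$ on the side of $\ell$ opposite to $v$. This side contains $\lfloor |X|/2\rfloor=\lceil |X'|/2\rceil$ points of $X'$, so induction gives a path for $X'$ that starts at $v'$. Prepend the edge $vv'$. It lies above $\lambda$ except at $v'$, and so it crosses no segment between points of $X'\cup\{p\}$.
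\end{proof}

\paragraph{Choosing the line.}
From now on, $m=\lfloor (n-1)/2\rfloor$.

\begin{lemma}\label{lem:halve}
Suppose that $n\geq 4$ is even, or that $S$ is not in convex position. Then there is a line $\ell_0$ through a vertex $p$ of $\ch(S)$ with exactly $m$ points of $S$ strictly on each side, and with the following property. Either $\ell_0$ leaves $\ch(S)$ at a second vertex, or it leaves through an edge $ab$ such that the triangle $abp$ has a point of $S$ in its interior.
\end{lemma}
\begin{proof}
If $n$ is even, take any hull vertex $p$, and the line through $p$ and the middle point $q$ in the radial order around $p$. Either $q$ is a hull vertex, or it lies inside $abp$.

Let $n=2m+1$. In each direction there is a unique \emph{median line}, with at most $m$ points strictly on each side, and it passes through a point of $S$. For $x\in S$, the set of directions whose median line contains $x$ is closed. It is also nonempty: during a half-turn of a directed line about $x$, the number of points on its left moves in unit steps from some $j$ to $2m-j$. The circle of directions is connected, so it is not the union of two disjoint nonempty closed sets. Hence some median line contains both a hull vertex $p$ and an interior point $x$. It has $m$ points on one side and $m-1$ on the other. Turn it slightly about $p$ so that $x$ joins the smaller side. It still leaves $\ch(S)$ through the same edge $ab$, and $x$ lies inside $abp$.
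\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i in {0,...,11} {\coordinate (s\i) at ({270-30*\i}:2.6);}
\draw[blue] (s0)--(s1)--(s2)--(s3)--(s4)--(s5)--(s6)--(s7)--(s8)--(s9)--(s10)--(s11)--cycle;
\draw[blue] (s2)--(s4) (s2)--(s5) (s2)--(s6) (s1)--(s6) (s0)--(s6)
            (s0)--(s7) (s11)--(s7) (s11)--(s8) (s11)--(s9);
\draw[red,very thick,dashed] (s6)--(s7)--(s5)--(s8)--(s4)--(s9)--(s3)--(s10)--(s1)--(s0);
\draw[red,very thick,dotted] (s1)--(s3) (s0)--(s10);
\foreach \i in {0,...,11} {\fill (s\i) circle (2pt);}
\foreach \i in {1,3,4,5,8,9,10} {\node at ({270-30*\i}:3.0) {$s_{\i}$};}
\node[below] at (s0) {$p$};
\node[left] at (s2) {$u=s_2$};
\node[above] at (s6) {$q=b=s_6$};
\node[above right] at (s7) {$a=s_7$};
\node[below right] at (s11) {$w=s_{11}$};
\end{tikzpicture}
\caption{The construction for 12 points in convex position. The blue layer is solid. The red layer consists of the path (dashed) and the two lids (dotted).}\label{pic:example}
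\end{figure}

\begin{proof}[Proof of Theorem~\ref{theo:main} when $n$ is even or $S$ is not in convex position]
Take $p$ and $\ell_0$ from Lemma~\ref{lem:halve}, with $\ell_0$ vertical and $p$ the lowest point of $\ell_0\cap\ch(S)$. If $n$ is even, then $\ell_0$ contains a second point $q\in S$. If $n$ is odd, it does not, and all references to $q$ are to be ignored. Let $L$ and $R$ be the sets of points of $S$ in the closed left and right halfplanes. Both contain $p$ and $q$.

\paragraph{Step 1: Edges between the halves.}
Let $H$ be the plane graph formed by the boundaries of $\ch(L)$ and $\ch(R)$. If $\ell_0$ leaves $\ch(S)$ at a vertex, then this vertex is $q$. In that case put $b=q$, and let $a$ be its neighbor on $\ch(S)$ to the right of $\ell_0$.

Otherwise $\ell_0$ leaves through an edge $ba$, with $b$ on the left. Extend $H$ to a triangulation of $S$, and let $abz$ be its triangle on this edge. Then $z\neq p$, because $abp$ is not empty. The triangle $abz$ contains the point $ab\cap\ell_0$, which is in neither $\ch(L)$ nor $\ch(R)$. Being a face of the triangulation, it therefore avoids the interiors of both polygons. After a reflection in $\ell_0$ and an exchange of the names $a$ and $b$, if necessary, we may assume that $z\in L$. Add the edges $ab$ and $az$ to $H$.

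In both cases $H$ is plane, and no edge of $H$ meets the interior of $\ch(L)$ or of $\ch(R)$.

\paragraph{Step 2: The wheels.}
Label the points of $S\setminus\{p\}$ as $s_1,\ldots,s_{n-1}$ in radial order around $p$, from left to right. Put $k=\lfloor n/2\rfloor\geq 6$ and
\[
U=L\setminus\{p\}=\{s_1,\ldots,s_k\},\qquad
W=R\setminus\{q\}=\{s_{k+1},\ldots,s_{n-1},p\}.
\]
Note that $q=s_k$ for even $n$, and that $b\in U$ and $a\in W$. Each of the sets
\[
\{s_1,s_2,s_3\},\qquad \{s_{n-2},s_{n-1},p\},\qquad \{s_{n-3},s_{n-2},s_{n-1}\}
\]
is a cap, cut off by a small translate of a line through $p$.

Apply Lemma~\ref{lem:wheel} to $U$ with the first cap. The hub $u$ is not $q$, since $q$ is a vertex of $\ch(U)$ outside the cap. Apply the lemma to $W$ with the second or third cap, chosen so that the hub $w$ is neither $a$ nor $p$. This is automatic in case~(i), and in case~(ii) the two caps give the distinct hubs $s_{n-1}$ and $s_{n-2}$.

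\paragraph{Step 3: The path.}
Let $\ell$ be a line through $p$ that passes between $s_k$ and $s_{k+1}$. It leaves $\ch(S)$ through the edge $ba$. The set $X=S\setminus\{p,q,u,w\}$ contains $a$ and has $m-1$ points on each side of $\ell$. Moreover, $ba$ is the top edge of $X\cup\{b\}$. Apply Lemma~\ref{lem:path} to $X\cup\{b\}$, starting at $a$ if $b\in X$ and at $b$ if $b\notin X$. In both cases the last point before $p$ is in $U$, so the resulting path $P$ alternates between $U$ and $W$ all the way.

Let $G$ be the union of $H$, the two wheels, and $P$.

\paragraph{$G$ is biplane.}
The blue layer consists of $H$ and the wheels without their lids. The wheels lie in $\ch(L)$ and $\ch(R)$, respectively, so by Step~1 and Lemma~\ref{lem:wheel} this layer is plane.

The red layer consists of the plane path $P$ and the lids, if there are any. A lid can be crossed only by an edge at the hub of its wheel. No red edge ends at $w$. A red edge ends at $u$ only if $u=b$, and then it is the first edge of $P$. By Lemma~\ref{lem:path}, this edge does not cross the lid of $U$, whose endpoints are in $X$.

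\paragraph{$G$ is 5-connected.}
We check the conditions of Lemma~\ref{lem:conn}. Each rim has at least $k-1\geq 5$ vertices, and the rim vertices are $p$, $q$, and the points of $X$. Each of them has two neighbors in the other wheel:
\begin{itemize}\itemsep -1pt
\item $p$ has its two neighbors on the boundary of $\ch(L)$, which are in $U$;
\item $q$ has its two neighbors on the boundary of $\ch(R)$, which are in $W$;
\item if $P$ starts at $a$, then $b\neq q$, so $z$ is defined and $a$ has the neighbors $b,z\in U$;
\item every other point of $X$ has its two neighbors on $P$.
\end{itemize}
Finally, $P$ contains a perfect matching of $X$. Together with the edge $pq$ of $H$ when $n$ is even, it gives $k-1\geq 5$ pairwise disjoint edges between the wheels.
\end{proof}

\subsection{Odd Point Sets in Convex Position}\label{ssec:convex}

The remaining case follows from the even one by splitting a hub.

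\begin{proof}[Proof of Theorem~\ref{theo:main} when $n\geq 15$ is odd and $S$ is in convex position]
Remove a point $t$, and construct $G$ as above on the other $n-1$ points. Since $n-1$ is even, any vertex can serve as $p$, and we choose it so that $p,s_1,s_2,t,s_3$ are consecutive on $\ch(S)$ in clockwise order. Here $k\geq 7$, $b=q$, and $u=s_2$. The only edges at $s_2$ are its blue spokes to $s_1,s_3,s_4,\ldots,s_k$.

Delete $s_2s_3$ and $s_2s_4$. Join $t$ to $s_2,s_3,s_4,s_5$ in blue and to $s_1$ in red. The new blue edges lie in the pentagon $s_2ts_3s_4s_5$, whose interior meets no other blue edge. The edge $ts_1$ crosses only edges at $s_2$, which are blue. Hence the new graph $G'$ is biplane. Both $s_2$ and $t$ have degree at least 5 in $G'$, and contracting $s_2t$ gives back $G$.

Let $D$ be a set of at most four vertices of $G'$. If $D$ contains both or neither of $s_2$ and $t$, then $G'-D$ is connected because $G$ is 5-connected. If $D$ contains exactly one of them, then $G'-(D\cup\{s_2,t\})$ is connected for the same reason, and the other one has a neighbor outside $D$. Thus $G'$ is 5-connected.
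\end{proof}

\section{Conclusions}\label{sec:conclusion}

Theorem~\ref{theo:main}, together with the known exception of 13 points in convex position, determines which sets of at least 12 points admit a 5-connected biplane graph. It leaves open which sets of 6 to 11 points do. We have also made no attempt to minimize the number of edges, so the construction does not answer the question in~\cite{II} of whether a 5-connected graph in $\G$ with the fewest edges can be found in polynomial time.

\end{document}
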